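\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\nt}{\noindent}
\newcommand{\bs}{\bigskip}
\newcommand{\mk}{\medskip}
\newcommand{\U}{{\rm U}}
\newcommand{\sr}{{\rm sr}}
\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Symmetry of\\[2pt]
Element-Wise Stable Range One}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\nt
Khurana and Lam showed that an element of a ring has right stable range
one iff it has left stable range one. In \S2, this theorem is derived
from the definitions and the identity $(1-ax)\,a=a\,(1-xa)$. The proof
uses no matrices, no inversion formula and no quoted results: it
consists of checking that a certain left ideal contains $1$. In \S3,
the same method gives short proofs for the remaining cases of their
``Super Jacobson's Lemma'', including the case of stable range one
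elements, for which Peirce decompositions are no longer needed.
\end{abstract}

\nt
{\bf \S1. \ Introduction}

\bs
The stable range of a ring goes back to Bass [Ba], and its left-right
symmetry was established by Vaserstein [Va]. In 2005, Khurana and Lam
[KL$_1$] began to study the stable range one condition for a single
element. Throughout, $R$ is an associative ring with identity, $\U(R)$
is its group of units, and $R^{\rm op}$ is its opposite ring.

\bs\nt
{\bf Definition 1.1.} An element $a\in R$ has {\it right stable range
one}, written $\sr(a)=1$, if the coset $a+tR$ contains a unit whenever
$t\in R$ satisfies $aR+tR=R$. It has {\it left stable range one},
written $\sr'(a)=1$, if $a+Rt$ contains a unit whenever $Ra+Rt=R$.

\bs
Vaserstein's theorem has a hypothesis on all elements of $R$, so it
does not say whether these two conditions agree for a given $a$. That
question was settled by the main theorem of [KL$_2$].

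\bs\nt
{\bf Theorem 1.2 (Khurana--Lam).} {\it In any ring $R$, the conditions
$\sr(a)=1$ and $\sr'(a)=1$ hold for the same elements $a$.}

\bs
The proof in [KL$_2$] rests on the equivalence
$$
a+b-axb\in\U(R)\;\Longleftrightarrow\;a+b-bxa\in\U(R), \leqno(1.3)
$$
which is named {\bf Super Jacobson's Lemma} there and is credited to
Menal and Moncasi [MM:~p.\,296]. Handelman [Ha] has since extended it to
all noncommutative continuants. Khurana and Lam prove (1.3) in the ring
${\mathbb M}_2(R)$, by a matrix factorization and two applications of
Banachiewicz's theorem on Schur complements. One can also exhibit an
inverse and multiply out, a type of computation familiar from the stable
range literature (see, e.g., [Ch]).

\bs
In \S2, we dispense with both devices by treating left and right
invertibility separately. Left invertibility is a statement about a left
ideal, which can be checked without finding an inverse. Right
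invertibility is then the same statement in $R^{\rm op}$, with $a$ and
$b$ interchanged. In \S3, we use this argument to recover the other
three cases of Super Jacobson's Lemma obtained in [KL$_2$].

\bs
The ingredients have classical sources. The deduction of Theorem 1.2
from (1.3) is that of [KL$_2$]. The identity (2.3) below is a small case
of a standard identity for Wedderburn's continuants ([We],
[Co:~\S2.7]). The left ideal argument is modeled on the textbook proof
that $1-ab$ is left-invertible when $1-ba$ is [La:~Exercise~1.6]. What
this note contributes is the observation that the textbook argument
extends to three variables and suffices for all the results just
mentioned. Our comparison, in Remark 2.5, is with the matrix proof and
with the direct computation; we have not examined the proofs in [MM]
and [Ha].

\bs\nt
{\bf \S2. \ The Symmetry Theorem Via One-Sided Ideals}

\bs
We first restate the result to be proved, together with the one lemma
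that it requires.

\bs\nt
{\bf Symmetry Theorem 2.1.} {\it If $a$ is an element of a ring $R$,
then $\sr(a)=1$ iff $\sr'(a)=1$.}

\bs\nt
{\bf Lemma 2.2.} {\it Given $a,b,x\in R$, let $u=a+b-axb$ and
$v=a+b-bxa$. If $u$ is left-invertible, so is $v$. If $u$ is
right-invertible, so is $v$.}

\bs\nt
{\bf Proof of Theorem 2.1.} Let $\sr(a)=1$ and $Ra+Rt=R$. Choose $x$
with $1-xa\in Rt$. Since $aR+(1-ax)R=R$, some element $a+(1-ax)\,b$ is a
unit. By the lemma, $a+b\,(1-xa)\in a+Rt$ is a unit too. Thus
$\sr'(a)=1$. The converse is the same implication in $R^{\rm op}$. \qed

\bs\nt
{\bf Proof of Lemma 2.2.} Adding $(1-ax)\,b\,(1-xa)$ to both sides of
$(1-ax)\,a=a\,(1-xa)$ gives
$$
(1-ax)\,v=u\,(1-xa). \leqno(2.3)
$$
If $u$ is left-invertible, the left ideal $Rv$ therefore contains
$1-xa$. Hence it contains $a=v-b\,(1-xa)$, and hence $1=(1-xa)+xa$.

\mk
Reversing the multiplication interchanges $u$ and $v$, and so does
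swapping $a$ with $b$. Doing both leaves $u$ and $v$ fixed. So the
second assertion is the first one, applied to the triple $(b,a,x)$ in
$R^{\rm op}$. \qed

\bs
This completes the proof of the Symmetry Theorem. For use in \S3, we
note that the last substitution turns (2.3) into
$$
v\,(1-xb)=(1-bx)\,u. \leqno(2.4)
$$
When $uR=R$, this puts $1-bx$, then $b=v-(1-bx)\,a$, and then $1$ in
$vR$, which is the second half of the lemma written out in $R$.

\bs\nt
{\bf Remark 2.5.} The matrix proof of (1.3) needs a suitable
factorization in ${\mathbb M}_2(R)$, along with both directions of the
Schur complement criterion. The direct computation needs the formula
$$
v^{-1}=x+(1-xb)\,u^{-1}(1-ax)
$$
to be supplied in advance. Checking it takes (2.3), the further identity
$(1-xb)(1-xa)=1-xv$, and the mirror images of these two. The proof above
needs neither the formula nor the further identity. If the formula is
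wanted, it can be read off from the proof:
$$
1=xa+(1-xa)=xv+(1-xb)(1-xa),\qquad 1-xa=u^{-1}(1-ax)\,v.
$$

\bs\nt
{\bf Remark 2.6.} As in [KL$_2$], the same element $b$ serves on the
left and on the right. Moreover, since Lemma 2.2 is one-sided, the proof
of Theorem 2.1 remains valid if ``unit'' is replaced by
``left-invertible element'' in both halves of Definition 1.1, or by
``right-invertible element'' in both halves. (Passing to $R^{\rm op}$
interchanges these two variants.) The resulting conditions are strictly
weaker than stable range one. For instance, if $ya=1\neq ay$, then every
coset $a+Rt$ contains the left-invertible element $a$, while the choice
$t=0$ shows that $\sr'(a)\neq 1$.

\bs\nt
{\bf \S3. \ Super Jacobson's Lemma Via One-Sided Ideals}

\bs
The equivalence (1.3) persists when the units are replaced by three
other classes of elements. Recall that $r\in R$ is {\it regular} if
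$r\in rRr$, and {\it unit-regular} if $r\in r\,\U(R)\,r$. The next
result combines Lemma 3.2 and Theorem 6.10 of [KL$_2$]. In that paper,
part (2) depends on a Suspension Theorem for Peirce corners, and parts
(3) and (4) depend on regular and unit-regular versions of
Banachiewicz's theorem. Here we quote just one fact, and only for
part~(4): {\it a regular element is unit-regular iff it has stable range
one\/} [KL$_1$:~Theorem~3.5].

\bs\nt
{\bf Theorem 3.1.} {\it Given $a,b,x\in R$, let $u=a+b-axb$ and
$v=a+b-bxa$. Then\/}:

\mk\nt
(1) {\it $u$ is a unit iff $v$ is.}\\
(2) {\it $u$ has stable range one iff $v$ does.}\\
(3) {\it $u$ is regular iff $v$ is.}\\
(4) {\it $u$ is unit-regular iff $v$ is.}

\bs\nt
{\bf Proof.} Since $a$ and $b$ may be swapped, it is enough to pass from
$u$ to $v$ in each case. Part (1) is contained in Lemma 2.2.

\mk\nt
(2) By Theorem 2.1, we may work on the left. Suppose that $\sr'(u)=1$
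and $Rv+Rt=R$. Right-multiplying this equation by $1-xb$ and using
(2.4), we see that the left ideal $Ru+Rt\,(1-xb)$ contains $1-xb$. Hence
it contains $b=u-a\,(1-xb)$, and hence $1$. As $\sr'(u)=1$, there is
$z\in R$ such that $u+zt\,(1-xb)$ is a unit. For $a_1=a+zt$, this unit
equals $a_1+b-a_1xb$. By (1),
$$
a_1+b-bxa_1=v+(1-bx)\,zt\in v+Rt
$$
is also a unit. Thus $\sr'(v)=1$.

\mk\nt
(3) Let $u=uyu$. From $1-vx=(1-bx)(1-ax)$, together with (2.3) and
(2.4), we get
$$
v-vxv=(1-bx)\,u\,(1-xa)=(1-bx)\,uyu\,(1-xa)=v\,(1-xb)\,y\,(1-ax)\,v.
$$
Therefore $v\in vRv$.

\mk\nt
(4) This follows from (2), (3) and the fact quoted before the theorem.
\qed

\end{document}
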